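# Two-body recombination in a quantum lattice gas: Entropy generation at any loss rate and in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the entropy generated by two-body loss directly from the master equation. For any finite-range Hamiltonian with a unique ground state, in any dimension, each recombination event produces an entropy of at least $(1-o(1))\ln(1/\nu)$, where $\nu\ll1$ is the number of events per site. This holds uniformly in the loss rate $\Gamma$, and the coefficient is optimal. For one-dimensional hard-core bosons with hopping $J$, the entropy per event is $-\ln[\nu^2+\min(\nu,\Gamma/J)]$ up to a bounded constant. The empirical binomial law of Baur and Mueller therefore sets in only when $\nu^2\gtrsim\Gamma/J$. For a Mott insulator on any regular lattice, we show that this law is correct within a factor of two down to half filling, and that the atom-number decay curve bounds the entropy from below at all times.

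## I. INTRODUCTION

An experiment that aims at a correlated ground state has a small entropy budget, and recombination spends it. How much does one event cost? Does the answer depend on dimension, on integrability, or on whether the gas can relax between events? Here we address these questions with bounds that assume no form of equilibration.

Timmermans pointed out that holes made in a Fermi sea carry a large entropy [1]. Baur and Mueller simulated hard-core bosons on up to twelve sites at weak loss [2]. They fitted the entropy by $S\approx\ln\binom{N_0}{N}$, where $N_0$ is the initial atom number, and concluded that each event costs about the logarithm of the number of atoms.

Two approximate theories have since become available. The first assumes relaxation to a generalized Gibbs ensemble between events [3–5]. It has been solved for the present chain [6], and corrections to such kinetic equations at finite loss rate have been resummed [7]. At small $\nu$ this ensemble has entropy $2\ln(1/\nu)$ per event, as does the binomial law. The second is perturbation theory in the coupling to the environment. Using replicas and Wick contractions, Dadras, Kitaev and Zhang obtained the entropy of a dilute gas of emitted quanta [8]. Applied to our problem, their formula gives $\ln(1/\nu)$ per event at the shortest times and $\ln(J/\Gamma)$ later. The two predictions differ, and these derivations do not bound their errors. We know of no earlier proof of the logarithmic law for an extended interacting gas.

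We consider a periodic cubic lattice of $V$ sites in $d$ dimensions, with a finite-dimensional Hilbert space on each site. The Hamiltonian $H$ is translation invariant, has finite range, and conserves the atom number $N$. With $K=H-\mu N$ and $\hbar=1$, the master equation is

$$
\dot\rho=\mathcal L\rho=-i[K,\rho]+\Gamma\sum_{x,\alpha}\Big(L_{x\alpha}\rho L_{x\alpha}^\dagger-\tfrac12\{L_{x\alpha}^\dagger L_{x\alpha},\rho\}\Big).\tag{1}
$$

The $L_{x\alpha}$ are translates of finitely many local operators $L_\alpha$. Each has norm at most one and removes two atoms. The model of Ref. [2] is the hard-core chain

$$
H=-J\sum_x(a_x^\dagger a_{x+1}+a_{x+1}^\dagger a_x),\qquad L_x=a_xa_{x+1}.\tag{2}
$$

In general $J$ denotes the local energy scale of $K$. Constants $C$ may change from line to line, but never depend on $V$, $\Gamma$ or $t$.

The gas starts in a ground state $\psi$ of $K$ with definite atom number and momentum. The chemical potential then has no effect on the evolution. We write

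$$
s=-\frac1V\operatorname{Tr}\rho\ln\rho,\qquad \tau=\Gamma t,\qquad w=\sum_\alpha\langle L_\alpha^\dagger L_\alpha\rangle,\qquad \nu=\Gamma\int_0^t w\,dt'.
$$

Thus $s/\nu$ is the entropy per event, and the density has fallen by $2\nu$.

Let $O(r)=e^{iKr}Oe^{-iKr}$. Each translation-invariant ground state $\omega$ of the infinite lattice has a pair spectral measure $\mathcal A_\omega$ on $[0,\infty)$. We define it, and the inelastic weight $w_*$, by

$$
\sum_\alpha\omega\big(L_\alpha^\dagger L_\alpha(r)\big)=\int e^{iEr}\,d\mathcal A_\omega(E),\qquad w_*=\inf_\omega\mathcal A_\omega\big((0,\infty)\big).
$$

We will see that $w_*>0$ exactly when loss heats every such ground state.

**Theorem 1 (any ground state).**

(a) For every $\delta>0$ there are $V_0$ and $\tau_0>0$ such that, for all $V\ge V_0$, all $\Gamma$, and $0<\tau\le\tau_0$,
$$s\ge(w_*-\delta)\,\tau\ln(1/\tau).\tag{3}$$

(b) For any pure initial state, all $\Gamma$, and $0<\tau\le1$,
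$$s\le\nu\ln\frac{1+Jt}{\tau}+C\tau.\tag{4}$$

(c) Suppose the infinite lattice has a unique ground state, gapped or not, in which $w>0$. As $V\to\infty$ and $\tau\to0$ in any manner,
$$(1-o(1))\ln\frac1\nu\;\le\;\frac s\nu\;\le\;\ln\frac{1+Jt}{\nu}+O(1).\tag{5}$$

The bounds in (5) agree to leading order whenever $\ln(1+Jt)\ll\ln(1/\nu)$. The lower bound also holds for arbitrarily large $Jt$, where perturbation theory fails. When the total number of events $\nu V$ is of order one, it gives the $\ln V$ per event seen in Ref. [2].

For the chain we can close the gap between the two bounds.

**Theorem 2 (Mott and Tonks-Girardeau chains).** Start the model (2) in its $N_0$-particle ground state. Let $V\to\infty$ through even values with $N_0/V\to n_0\in(0,1]$. There are $\tau_0>0$ and $C$, depending only on $n_0$, such that for all $\Gamma,J>0$ and $0<\tau\le\tau_0$,

$$
\limsup_{V\to\infty}\Big|\frac s\nu+\ln\big[\nu^2+\min(\nu,\Gamma/J)\big]\Big|\le C.\tag{6}
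$$

At weak loss there are therefore three regimes.

| Events per site | Entropy per event, up to $O(1)$ |
|---|---|
| $\nu\le\Gamma/J$ | $\ln(1/\nu)$ |
| $\Gamma/J\le\nu\le\sqrt{\Gamma/J}$ | $\ln(J/\Gamma)$ |
| $\sqrt{\Gamma/J}\le\nu\ll1$ | $2\ln(1/\nu)$ |

The first two agree with perturbation theory and the third with the binomial law. Theorem 2 proves all three and locates the point where one theory gives way to the other.

Our last result covers large losses. Let $s_2(h)=-h\ln h-(1-h)\ln(1-h)$. For the Mott state, this is the binomial law per site at hole density $h$.

**Theorem 3 (Mott insulator).** Take hard-core bosons on any finite graph with coordination number $z$, with loss $a_ia_j$ at rate $\Gamma$ on each bond and any number-conserving Hamiltonian. Start from full filling. Let $h(t)$ be the mean hole density and $p=\dot h/(z\Gamma)$. At all times,

$$
\frac12\int_0^t\dot h\,\ln\frac{p}{p+2h-1}\,dt'\;\le\;s\;\le\;s_2(h).\tag{7}
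$$

In particular, $\frac12s_2(h)\le s\le s_2(h)$ for $h\le\frac12$.

Theorems 1 and 2 concern small lost fractions. We do not determine the exact entropy of a nonintegrable gas in the limit $\Gamma\to0$ at fixed $\nu$.

## II. ANALYTIC APPROACH

We first bound the entropy production by ordinary expectation values. Write $\|O\|_\rho^2=\operatorname{Tr}\rho\,O^\dagger O$. Inequality (8) below is the energy-entropy balance inequality [9], read as a statement about $\dot S$. Inequality (9) adapts Kosaki's variational formula for relative entropy [10].

**Lemma 1.** The entropy $S(t)$ is absolutely continuous. Except at isolated times, $\dot S=\Gamma\sum_L\sigma_L$, summed over the jump operators, where

$$
\sum_L\sigma_L\ge P\ln\frac{P}{P'},\qquad P=\sum_L\langle L^\dagger L\rangle,\quad P'=\sum_L\langle LL^\dagger\rangle.\tag{8}
$$

Moreover, for $0<q\le1$ and any measurable family of operators $X_u$,

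$$
\sigma_L\ge\int_q^1\frac{du}{u}\Big[\|L\|_\rho^2-\|L-X_u\|_\rho^2-\frac{\|X_u^\dagger\|_\rho^2}{u}\Big]-1.\tag{9}
$$

*Proof.* The matrix $\rho_t$ is Hermitian and analytic in $t$. By Rellich's theorem, its eigenvalues $\lambda_i$ and eigenvectors can be chosen analytic. This gives the absolute continuity. Each $\lambda_i$ either vanishes identically or has isolated zeros, which we exclude. In the eigenbasis,

$$
\dot\lambda_i=\Gamma\sum_{L,j}\big(|L_{ij}|^2\lambda_j-|L_{ji}|^2\lambda_i\big).
$$

Hence $\lambda_i\equiv0$ forces $L_{ij}\lambda_j=0$. It follows that $\dot S=\Gamma\sum_L\sigma_L$ with

$$
\sigma_L=\sum_{\lambda_i,\lambda_j>0}|L_{ij}|^2\lambda_j\ln(\lambda_j/\lambda_i).
$$

The log-sum inequality gives (8).

For (9), use

$$
\ln\frac{\lambda_j}{\lambda_i}=\int_0^1\frac{\lambda_j\,du}{\lambda_i+u\lambda_j}-\ln\Big(1+\frac{\lambda_i}{\lambda_j}\Big).
$$

Since $\ln(1+y)\le y$, the last term lowers $\sigma_L$ by at most $\langle LL^\dagger\rangle\le1$. We drop the positive contribution from $u<q$. For $u\ge q$, completing a square gives

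$$
\frac{|L_{ij}|^2\lambda_j^2}{\lambda_i+u\lambda_j}\ge\frac{2\lambda_j}{u}\operatorname{Re}\big(\bar X_{ij}L_{ij}\big)-\frac{\lambda_i+u\lambda_j}{u^2}|X_{ij}|^2,\qquad X=X_u.
$$

Summing over all pairs with $\lambda_i+\lambda_j>0$ gives the integrand of (9). ∎

The task is thus to find an operator $X$ that acts on the gas almost like $L$, but whose adjoint almost annihilates it.

For general Hamiltonians we use two standard facts.

* **Locality [11].** For local $A$ and $B$, the Lieb-Robinson bound gives $\sum_x\|[A(r),B_x]\|\le C(1+J|r|)^d$, uniformly in $V$. At bounded $r$, the operator $A(r)$ is approximated in norm by local operators, uniformly in $V$, and converges to its infinite-volume counterpart.
* **Ground states [12].** A translation-invariant state that minimizes the energy density is a ground state. In its Gelfand-Naimark-Segal (GNS) representation, $K\ge0$ and $K\Omega=0$, where $\Omega$ is the vector representing the state. The ground states form a compact face of the state space, so a unique ground state is pure.

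## III. TIME EVOLUTION OF THE EXCITATION DENSITY

Set $J=1$ in this section, and let $E_0$ be the ground-state energy. Since

$$
\frac{d\langle K\rangle}{dt}=\Gamma\sum_L\operatorname{Re}\langle L^\dagger[K,L]\rangle
$$

and each commutator is bounded,

$$
\langle K\rangle-E_0\le C\tau V.\tag{10}
$$

This holds however large $Jt$ is. We now show that the energy limits how many loss events can be undone.

For small $\epsilon>0$, choose a smooth function $0\le\chi\le1$ supported in $[\epsilon,2/\epsilon]$ and equal to one on $[2\epsilon,1/\epsilon]$. For a fixed channel $\alpha$, define

$$
X_x=\int\frac{dr}{2\pi}\,\hat\chi(r)L_{x\alpha}(r),\qquad \hat\chi(r)=\int\chi(E)e^{-iEr}dE.\tag{11}
$$

Between energy eigenstates, $\langle E'|X_x|E\rangle=\chi(E'-E)\langle E'|L_{x\alpha}|E\rangle$. Thus $B_x=X_x^\dagger$ lowers the energy by at least $\epsilon$.

**Lemma 2.** Uniformly in $V$, $\;Q\equiv\sum_xB_x^\dagger B_x\le C_\epsilon(K-E_0)$.

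The induction in the proof is due to Buchholz [13]; see Ref. [14] for its use on a lattice.

*Proof.* By locality and the rapid decay of $\hat\chi$, the sum $D=\sum_x\|[B_0,B_x^\dagger]\|$ is bounded uniformly in $V$.

Let $\Pi_n$ project onto $K-E_0<n\epsilon$, and put $\gamma_n=\|\Pi_nQ\Pi_n\|$. Each $B_x$ maps the range of $\Pi_n$ into that of $\Pi_{n-1}$, so $\gamma_1=0$. Choose a unit vector $\phi$ in the range of $\Pi_n$ with $\langle\phi,Q\phi\rangle=\gamma_n$. Then

$$
\gamma_n^2\le\|Q\phi\|^2=\sum_{x,y}\langle B_x\phi,[B_x,B_y^\dagger]B_y\phi\rangle+\sum_{x,y}\langle B_yB_x\phi,B_xB_y\phi\rangle.
$$

By the Cauchy-Schwarz inequality, the first sum is at most $D\gamma_n$ in modulus. The second is at most

$$
\sum_{x,y}\|B_yB_x\phi\|^2=\sum_x\langle B_x\phi,QB_x\phi\rangle\le\gamma_{n-1}\gamma_n.
$$

Hence $\gamma_n\le(n-1)D$.

Now let $P_n=\Pi_n-\Pi_{n-1}$. The operator $Q$ transfers an energy of at most $2/\epsilon$, so $P_nQP_{n'}=0$ when $|n-n'|>R\equiv\lceil2/\epsilon^2\rceil+1$. Since $Q$ is positive,

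$$
Q\le(2R+1)\sum_nP_nQP_n\le(2R+1)D\sum_n(n-1)P_n\le\frac{(2R+1)D}{\epsilon}(K-E_0).\qquad∎
$$

The state $\rho_t$ is translation invariant, so Lemma 2 and (10) give

$$
\|X_x^\dagger\|_{\rho_t}^2\le C_\epsilon\tau.\tag{12}
$$

## IV. TIME EVOLUTION OF PAIR OBSERVABLES IN THE CHAIN

For the chain (2) we can improve (12). Loss conserves the parity of $N$, so the Jordan-Wigner fermions $c_x$ have a fixed boundary condition. They have dispersion $-2J\cos k$, and $L_x=c_xc_{x+1}$ up to an irrelevant sign. The initial state is a Fermi sea $\mathcal F$.

Write the dissipative part of the Heisenberg generator as $\Gamma\mathcal D$, where

$$
\mathcal DO=\tfrac12\sum_y\big(L_y^\dagger[O,L_y]+[L_y^\dagger,O]L_y\big).
$$

For any operator $B$, direct expansion gives

$$
\mathcal D(B^\dagger B)=(\mathcal DB)^\dagger B+B^\dagger\mathcal DB+\sum_y[B,L_y]^\dagger[B,L_y].\tag{13}
$$

We follow observables backward along the free motion. If $O_r=e^{iH(t-r)}Oe^{-iH(t-r)}$, then

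$$
\frac{d}{dr}\operatorname{Tr}\rho_rO_r=\Gamma\operatorname{Tr}\rho_r\,\mathcal DO_r.\tag{14}
$$

### A. Removing a pair

Let $c^\dagger(f)=\sum_xf_xc_x^\dagger$ and $B=c^\dagger(g)c^\dagger(f)$, with $\|f\|_2,\|g\|_2\le1$. Then $[L_y^\dagger,B]=0$, and

$$
[B,L_y]=\beta_y-\ell_y(f)c^\dagger(g)+\ell_y(g)c^\dagger(f),\tag{15}
$$

where $\beta_y=f_yg_{y+1}-f_{y+1}g_y$ and $\ell_y(f)=f_yc_{y+1}-f_{y+1}c_y$. We have $\sum_y|\beta_y|\le2$ and

$$
\sum_yL_y^\dagger\ell_y(f)=-\sum_yf_yc_y^\dagger(n_{y-1}+n_{y+1}).
$$

Restrict the last sum to even $y$, or to odd $y$. Its anticommutator with its adjoint is then $\sum|f_y|^2(n_{y-1}+n_{y+1})^2$ over those sites. The full sum therefore has norm at most $2\sqrt2$, and

$$
\|\mathcal DB\|\le\tfrac12(2+4\sqrt2)<4.\tag{16}
$$

Let $Z$ be a linear combination of such operators $B^\dagger$, with coefficients whose moduli sum to $\zeta$. Free evolution preserves this form, and $[Z,L_y]=0$. Equations (13), (14) and (16) give

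$$
\Big|\frac{d}{dr}\|Z_r\|_{\rho_r}^2\Big|\le8\Gamma\zeta\|Z_r\|_{\rho_r}.
$$

Since $\rho_0$ commutes with $H$, we obtain

$$
\big|\,\|Z\|_{\rho_t}-\|Z\|_{\rho_0}\big|\le4\zeta\tau.\tag{17}
$$

In particular, for $x\ne y$, the quantity $\langle n_xn_y\rangle^{1/2}$ changes by at most $4\Gamma t$, at any distance and any $J$. This is a rigorous small-loss form of the robustness of density correlations reported in Ref. [2].

The initial value of $w$ tends to $n_0^2-\sin^2(\pi n_0)/\pi^2>0$. Hence, for small $\tau_0$ and large $V$,

$$
\tau/C\le\nu\le\tau.\tag{18}
$$

Next split $c_x=\tilde c_x+c_x'$ into its parts inside and outside $\mathcal F$. Let $N'=Vn'$ count the fermions outside. We have $[N',L_y]=c_{y+1}c_y'-c_yc_{y+1}'$ and $\|c_y'\|_\rho^2=n'$. Therefore $\dot n'\le2\Gamma\sqrt{n'}$. With $h$ the density of holes inside $\mathcal F$,

$$
n'\le\tau^2,\qquad h=2\nu+n'\le C\tau.\tag{19}
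$$

### B. Restoring a pair

Two holes with total momentum near $\pi$ separate slowly, so we omit them from the trial operator.

For $0<\kappa\le1$, let $\hat\varphi(k)=\max(0,1-|k-\pi|/\kappa)$ on $[0,2\pi]$. Its Fourier coefficients $\varphi_x$ are $(-1)^x$ times a nonnegative Fejér kernel. Thus $\sum_x|\varphi_x|\le1$, also after periodization to the ring. Define

$$
X=\tilde c_0\tilde c_1-\sum_x\varphi_x\tilde c_x\tilde c_{x+1},\qquad q=\tau^2+\frac{\tau}{1+Jt}.
$$

**Lemma 3.** Up to terms that vanish as $V\to\infty$, at all times up to $t$,

$$
\|L_0-X\|_\rho^2\le C(\kappa+\tau^2),\qquad \|X^\dagger\|_\rho^2\le Cq\ln(e/\kappa).\tag{20}
$$

*Proof.* Both right sides increase with time, so it suffices to consider time $t$.

Since $c_x'\psi=0$,

$$
\|(L_0-X)\psi\|^2=\frac1{2V^2}\sum_{k,k'\in\mathcal F}|\hat\varphi(k+k')|^2|e^{ik}-e^{ik'}|^2,
$$

whose limit is at most $\kappa$. The first bound follows from (17) with $\zeta\le3$.

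For the second bound, put $B=X^\dagger$ and $\eta(r)=\|B_r\|_{\rho_r}^2$. The operator $B_r$ creates fermions inside $\mathcal F$, so $\eta(0)=0$. It is a combination of operators $c^\dagger(g)c^\dagger(f)$, with coefficients whose moduli sum to at most two. Each $f$ and $g$ is a freely evolved site orbital projected onto $\mathcal F$.

Translation invariance gives $\|c^\dagger(f)\|_\rho^2=\|c^\dagger(g)\|_\rho^2=h$. Also $\sum_y\|\ell_y(f)\|^2\le2$. Using (15) and the triangle inequality,

$$
\sum_y\|[B_r,L_y]\|_\rho^2\le2\sum_y|\beta_y(r)|^2+Ch,
$$

where $\beta_y(r)=\langle\psi|B_rL_y|\psi\rangle$ is the total scalar term. Equations (13), (14), (16) and (19) now give

$$
\dot\eta\le16\Gamma\sqrt\eta+C\Gamma\tau+2\Gamma\sum_y|\beta_y(r)|^2.\tag{21}
$$

Write the two hole momenta as $k/2\pm\theta$. By Parseval's identity, as $V\to\infty$,

$$
\sum_y|\beta_y(r)|^2\to\int_0^{2\pi}\frac{dk}{2\pi}|1-\hat\varphi(k)|^2|A_k(t-r)|^2,
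$$

$$
A_k(v)=\frac1\pi\int d\theta\,\sin^2\!\theta\;e^{-4iJv\cos(k/2)\cos\theta}.
$$

The last integral runs over those $\theta\in[-\pi,\pi]$ for which both momenta lie in $\mathcal F$.

Clearly $|A_k|\le1$. In the variable $\cos\theta$, the function $A_k$ is the Fourier transform of a density on $[-1,1]$ that is bounded by $2/\pi$. Plancherel's theorem gives

$$
\int|A_k(v)|^2dv\le\frac{C}{J|\cos(k/2)|}.
$$

Since $1-\hat\varphi(k)=\min(1,|k-\pi|/\kappa)$, it follows that

$$
\int_0^t\sum_y|\beta_y|^2dr\le\min\Big(t,\frac{C\ln(e/\kappa)}{J}\Big)\le\frac{Ct\ln(e/\kappa)}{1+Jt}.
$$

Integrating (21), the maximum $\eta_m$ of $\eta$ on $[0,t]$ satisfies $\eta_m\le16\tau\sqrt{\eta_m}+Cq\ln(e/\kappa)$. Since $\tau^2\le q$, the second bound follows. ∎

## V. ENTROPY

### A. Entropy of the emitted molecules

We first prove Theorem 1(b). As in Ref. [8], we count the states of the emitted quanta, here as an exact inequality.

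Equation (1) is the reduced dynamics of a unitary model in which each jump operator emits bosons into its own vacuum field [15]. The joint state is pure, so $S$ equals the entropy of the fields on $[0,t]$. By the quantum regression formula, the one-body density matrix of one field is the Hermitian kernel

$$
G(r,r')=\Gamma\operatorname{Tr}\big[L^\dagger e^{(r-r')\mathcal L}(L\rho_{r'})\big],\qquad r\ge r'.
$$

The total occupation of all the fields is $\nu V$.

The semigroup contracts the trace norm, and $\|\mathcal L^\dagger O\|\le C(J+\Gamma)$ for $O=L^\dagger$ and $O=L^\dagger L$. Hence

$$
|G(r,r')-G(r,r)|\le C\Gamma(J+\Gamma)|r-r'|.\tag{22}
$$

Divide $[0,t]$ into $M=\lceil1+Jt\rceil$ equal cells, and use the Haar basis on each cell. Level zero contains $M$ modes, and level $j\ge1$ contains $M2^{j-1}$. Levels $0,\dots,j$ span the functions that are constant on intervals $I$ of length $t/(M2^j)$. By (22), the occupation of all higher levels is

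$$
\sum_I\Big[\int_IG(r,r)\,dr-\frac1{|I|}\iint_{I\times I}G(r,r')\,dr\,dr'\Big]\le C\tau\frac{(J+\Gamma)t}{M2^j}\le C\tau2^{-j}.\tag{23}
$$

For bosonic modes with occupations $n_i$ and any summable numbers $0<\xi_i<1$, the Gibbs variational principle gives

$$
S\le\sum_i\big[-n_i\ln\xi_i-\ln(1-\xi_i)\big].
$$

Choose $\xi_i=4^{-j}\tau/(2M)$ on level $j$. The terms $-\ln(1-\xi_i)$ contribute at most $C\tau V$. The other terms contribute $\nu V\ln(2M/\tau)$, plus $\ln4$ times the sum of (23) over all $j$ and all fields. That sum is at most $C\tau V$. This proves (4). ∎

### B. Arbitrary ground states

To prove Theorem 1(a), apply (9) with $q=\tau$ and the operator (11), taken independent of $u$. By (12),

$$
\frac{\dot s}{\Gamma}\ge W_\epsilon\ln\frac1\tau-C_\epsilon,\qquad W_\epsilon=\sum_\alpha\big(\|L_\alpha\|_\rho^2-\|L_\alpha-X_\alpha\|_\rho^2\big).\tag{24}
$$

We claim that $\dot s/\Gamma\ge(w_*-\delta)\ln(1/\tau)$ at nonexceptional times, once $V$ is large and $\tau$ is small.

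Suppose instead that this fails along a sequence with $V\to\infty$ and $\tau\to0$, with arbitrary values of $\Gamma$. Along a subsequence, the states converge on local observables to a translation-invariant state $\omega$. By (10), $\omega$ minimizes the energy density, so it is a ground state. In its GNS representation, $X_\alpha\Omega=\chi(K)L_\alpha\Omega$. Locality then gives

$$
W_\epsilon\to\int(2\chi-\chi^2)\,d\mathcal A_\omega.
$$

Dividing (24) by $\ln(1/\tau)$ shows that this integral is at most $w_*-\delta$ for every $\epsilon$. As $\epsilon\to0$, it tends to $\mathcal A_\omega((0,\infty))\ge w_*$, a contradiction. Integrating the claimed bound over time proves (3).

The weight $\mathcal A_\omega((0,\infty))$ is the supremum of the integrals $\int\chi\,d\mathcal A_\omega$, each continuous in $\omega$. It therefore attains its infimum on the compact set of translation-invariant ground states. It vanishes exactly when the first moment $\sum_\alpha\omega(L_\alpha^\dagger[K,L_\alpha])$ does. This moment is the heating rate per site divided by $\Gamma$, which gives the criterion for $w_*>0$ stated in Sec. I.

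For part (c), let the ground state $\omega$ be unique. It is pure, so its GNS representation is irreducible. Every zero-energy unit vector defines a ground state, which must equal $\omega$. The vector is then a multiple of $\Omega$.

The weight of $\mathcal A_\omega$ at $E=0$ is thus $\sum_\alpha|\omega(L_\alpha)|^2$. This vanishes, because uniqueness makes $\omega$ invariant under the phase rotations generated by $N$. Hence $w_*=\sum_\alpha\omega(L_\alpha^\dagger L_\alpha)$. The compactness argument above also gives $\nu=(w_*+o(1))\tau$. Equations (3) and (4) now imply (5). ∎

### C. Mott and Tonks-Girardeau chains

For the lower bound in Theorem 2, use (9) with the $q$ and $X$ of Sec. IV B, choosing $\kappa=q/u$. At times up to $t$, Lemma 3 gives

$$
\frac{\dot s}{\Gamma}\ge\int_q^1\frac{du}{u}\Big[w-C\tau^2-C\frac qu\ln\frac{eu}{q}\Big]-1\ge w\ln\frac1q-C.
$$

Here we used $\int_1^\infty v^{-2}\ln(ev)\,dv=2$ and $q\ge\tau^2$. The finite-size errors are bounded and vanish as $V\to\infty$, so they can be dropped under the integrals over $u$ and time. Thus

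$$
s\ge\nu\ln(1/q)-C\tau.\tag{25}
$$

For the upper bound, the entropy is at most the sum of the binary entropies of the momentum modes. Count holes inside $\mathcal F$ and particles outside it. Concavity, (18) and (19) give

$$
s\le s_2(2\nu+2n')\le2\nu\ln(1/\tau)+C\tau.
$$

The smaller of this bound and (4) is at most $\nu\ln(1/q)+C\tau$, which matches (25). Finally, by (18), $q$ is within a constant factor of $\nu^2+\min(\nu,\Gamma/J)$. This proves (6). ∎

The three regimes have a simple interpretation. At first the gas records only where each event occurred. Once $Jt>1$, the separation of the two holes also records when it occurred, to a resolution $1/J$. When $Jt>1/\nu$, holes from different events overlap. The gas then no longer records which holes were made together, and they count as independent.

## VI. LOSSES AS A PROBE OF ENTROPY

We now prove Theorem 3. The upper bound in (7) follows from subadditivity over sites and concavity of $s_2$.

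There are $zV/2$ bonds, and each event makes two holes. Therefore $p=\dot h/(z\Gamma)$ is the bond average of $\langle n_in_j\rangle=\langle L^\dagger L\rangle$. The bond average of $\langle LL^\dagger\rangle=\langle(1-n_i)(1-n_j)\rangle$ is $p'=p+2h-1$. Inequality (8) becomes

$$
\dot s\ge\frac{\dot h}{2}\ln\frac{p}{p'},
$$

which integrates to the lower bound in (7).

Since $p'\le h$, for $h\le\frac12$ we have

$$
\frac p{p'}=1+\frac{1-2h}{p'}\ge\frac{1-h}{h}.
$$

Thus $\dot s\ge\frac12\,\frac{d}{dt}s_2(h)$, and $s\ge\frac12s_2(h)$. ∎

Both constants are optimal. Disconnected dimers with $H=0$ have $s=\frac12s_2(h)$ exactly. By Theorem 2, the chain has $s/s_2(h)\to1$ as $h\to0$ with $\Gamma/J\le h^2$.

The proof uses only number conservation, so it also applies when the Hamiltonian is changed in steps during the evolution. No such control protocol can bring the entropy below $\frac12s_2(h)$ before half the atoms are gone.

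Both sides of (7) are determined by $\Gamma$, $z$ and the decay curve of the atom number. Counting atoms therefore certifies an interval for the many-body von Neumann entropy.

In particular, suppose the density follows the uncorrelated law $n=1/(1+z\Gamma t)$. Then $p=(1-h)^2$ and $p'=h^2$, so the two bounds in (7) coincide and $s=s_2(h)$. This conclusion is stable. Since $p\ln(p/p')\ge-1/e$, Fatou's lemma gives $s\to s_2(h)$ along any sequence of systems with fixed $z$ in which $p-(1-h)^2\to0$ for almost every $\Gamma t$.

The two Mott-state observations of Ref. [2] are thus linked. On any regular lattice and at every filling, frozen nearest-neighbor density correlations imply the binomial entropy law.
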